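\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Our}{\mathfrak{O}_{v}^{\mathrm{ur}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}
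\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}

\title{The theorems of Taylor and McCulloh for Hopf-Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field and let $H$ be a $k$-Hopf algebra which is a form of the group algebra of a finite group $N$. These are the Hopf algebras that give Hopf-Galois structures on finite extensions of $k$, normal or not. Suppose that $H$ is split by a tame extension. If $k=\Q$ and the Galois action preserves each conjugacy class of $N$, we prove an analogue of Taylor's theorem: up to a class of order at most $2$ coming from Gauss sums, the ring of integers of a tame $H$-Galois extension is determined by inertia at the primes that ramify in $H$. In every other case we show that no such theorem holds, since classes of unbounded order occur for the Hopf algebras $H\otimes k[C]$ with $C$ cyclic. For every commutative $H$, with wild ramification allowed, we prove an analogue of McCulloh's theorem on realisable classes, together with equidistribution. It follows that a positive rational proportion of the $H$-Galois fields have a ring of integers that is free over its associated order. We compute the proportion for the tame radical extensions of $\Q$ of prime degree.
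\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

If $L/K$ is a tame Galois extension of number fields with group $G$, then $\OO_L$ is locally free over $\OO_K[G]$, and two theorems govern its global structure. Taylor's theorem \cite{Taylor81}, conjectured by Fr\"ohlich, expresses the class of $\OO_L$ in $\Cl(\Z[G])$ through the signs of Galois Gauss sums. This class has order at most $2$, and it is trivial if $G$ has no irreducible symplectic characters; the Hilbert-Speiser theorem is a special case. McCulloh's theorem \cite{McCulloh87} shows that, for abelian $G$, the classes which occur in $\Cl(\OO_K[G])$ form a subgroup, described by a Stickelberger map. In Hopf-Galois module theory the group algebra is replaced by a Hopf algebra $H$ acting on $L$, and $L/K$ need not be normal (see \cite{Childs00}). There are general local results for tame extensions \cite{Truman11, Truman18}, but work on their global structure has dealt with particular families or particular structures: for example biquadratic extensions \cite{Truman12}, the canonical nonclassical structure \cite{Truman16}, and radical extensions of prime degree \cite{TrumanRadical}. In the last of these Truman obtains a criterion for freeness, which can fail even when $K=\Q$. So the classical theorems do not carry over unchanged. In this paper we determine the Hopf algebras for which Taylor's theorem survives, and we extend McCulloh's theorem to all the commutative ones.
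\\ \\
Let $k$ be a number field. A Hopf algebra giving a Hopf-Galois structure on a finite extension of $k$ has the form $H=E[N]^{G}$, where $N$ is a finite group and $G=\Gal(E/k)$ acts faithfully on $N$ \cite{GreitherPareigis87}. The order $\Lambda=\OO_E[N]^{G}$ acts on the ring of integers of every $H$-Galois extension. We say that a prime {\em ramifies in $H$} if it ramifies in $E$, that $H$ is {\em tame} if $E/k$ is tame, and that $H$ is {\em class-preserving} if $G$ fixes each conjugacy class of $N$. (If $k$ has a tame $H$-Galois extension then $H$ is necessarily tame.) Suppose that $k=\Q$ and that $H$ is tame and class-preserving. Let $L$ and $L'$ be tame $H$-Galois extensions of any number field, with the same inertia above the primes that ramify in $H$. We prove that $\OO_L$ and $\OO_{L'}$ differ by a class of order at most $2$ in $\Cl(\Lambda)$, which is trivial if $H\otimes\mathbb{R}$ has no quaternionic component. Our main theorem adds the converse: for tame $H$, a bound on the order of these classes holds uniformly for the Hopf algebras $H[C]=H\otimes k[C]$, with $C$ cyclic, if and only if $k=\Q$ and $H$ is class-preserving. There is no restriction on the group $N$. For commutative $H$ we go further. Over any $k$, and with any prescribed completions at the bad primes, we show that the classes which occur form an explicit group in which they are equidistributed. Hence a positive rational proportion of all $H$-Galois fields have a ring of integers that is free over its associated order. We do not determine the set of classes that occur for noncommutative $H$.
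\\ \\
We proceed as follows. Section \ref{section_classical} recalls the classical results that we use or generalize. In section \ref{section_local} we describe local generators (proposition \ref{prop_local_generators}) and attach an id\`ele to a pair of $H$-Galois extensions. In section \ref{section_Taylor} we prove a twisted fixed point theorem for determinants (proposition \ref{prop_twisted_det}) and the analogue of Taylor's theorem (theorem \ref{thm_Taylor}). In section \ref{section_converse} we construct classes of large order in all the remaining cases, which gives the main theorem (theorem \ref{thm_main}). Section \ref{section_McCulloh} treats realisable classes for commutative $H$ (theorem \ref{thm_McCulloh}). In section \ref{section_radical} we return to the fields $\Q(\sqrt[p]{a})$ and find the proportion of the tame ones that satisfy Truman's criterion (theorem \ref{thm_radical}); it involves the relative class number of $\Q(\zeta_p)$.

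\section{The classical theorems} \label{section_classical}

We regard number fields as subfields of $\Qb\subset\mathbb{C}$, put $\zeta_m=e^{2\pi i/m}$, and write $\Omega_F$ for the absolute Galois group of a field $F$. Primes and id\`eles are always finite. Throughout, $N$ is a finite group of order $n$. For a unit $x$ in a group algebra of $N$ in characteristic zero, $\Det(x)$ denotes its reduced norm. This is the central element whose component at an irreducible character $\chi$ is the determinant of $x$ in a representation affording $\chi$. We have $\Det(N)\cong N^{\mathrm{ab}}$. For a prime number $\ell$, let $\OO_\ell^{\mathrm{t}}$ be the valuation ring of the maximal tame extension of $\Q_\ell$, and put
\[ D_\ell=\Det\left(\OO_\ell^{\mathrm{t}}[N]^\times\right). \]

We use the local results on which Taylor's theorem rests. In the following statement Galois groups act on coefficients only. See \cite{Taylor81}, or \cite[Theorems 20B, 29 and 31]{Frohlich83} for the first part and \cite[Theorem 10A]{Frohlich83} for the second.

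\begin{theorem}[Fr\"ohlich, Taylor] \label{thm_classical}
Let $F/\Q_p$ be a finite extension and $\psi:\Omega_F\to N$ a tamely ramified homomorphism. Let $a$ be the resolvend of a normal integral basis generator of the corresponding Galois algebra. There is a central unit $g$ of $\Qb[N]$, the adjusted Galois Gauss sum, with the following properties for any embeddings $\Qb\to\Qb_\ell$:
\begin{enumerate}
\item $\omega(g)/g\in\Det(N)$ for all $\omega\in\Omega_\Q$;
\item $g\in D_\ell$ for all $\ell\neq p$;
\item $\prod_{\omega\in\Omega_{\Q_p}/\Omega_F}\omega(\Det a)\in gD_p$.
\end{enumerate}
Moreover, for every $\ell$ the group of fixed points of $\Omega_{\Q_\ell}$ in $D_\ell$ is $\Det(\Z_\ell[N]^\times)$.
\end{theorem}

The role of $\Q$ in Taylor's theorem is essential. Greither, Replogle, Rubin and Srivastav \cite{GRRS99} proved that every other number field has a tame abelian extension with no normal integral basis. Their result is contained in the case $N=1$ of theorem \ref{thm_main}, and our lemma \ref{lem_primes} is modelled on their use of the Chebotarev density theorem. The idea of comparing two rings of integers which agree at the bad primes is due to Wilson \cite{Wilson90}, who used it for wild Galois extensions.
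\\ \\
For abelian $G$, McCulloh \cite[Theorem 6.17]{McCulloh87} showed that an id\`ele of $K[G]$ represents the ring of integers of a tame extension if and only if, modulo $G$, it is the product of a global resolvend, an everywhere unramified resolvend, and a value of the transpose Stickelberger map. Agboola \cite{Agboola12}, extending work of Foster, proved that the extensions unramified at $|G|$ are equidistributed among these classes. Section \ref{section_McCulloh} follows the strategy of these two papers. Realisable classes have also been studied for certain Hopf orders by Byott \cite{Byott98}, and for soluble groups by Agboola and McCulloh \cite{AgboolaMcCulloh18}. Torsors under finite commutative group schemes have been counted, without reference to module structure, in \cite{AlbertsODorney21} and \cite{DardaYasuda22}.

\section{Hopf-Galois extensions and their completions} \label{section_local}

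From now on $\Omega_k$ acts continuously on $N$, and $E$ is the fixed field of the kernel. We let $\Omega_k$ act on $\Qb[N]$ through both the coefficients and $N$. The ring of fixed points is $H$, and $\Lambda$ consists of the elements of $H$ with integral coefficients. Let $Z$ be the centre of $H$. We introduce the $k$-tori
\[ \bZ=\Res_{Z/k}\mathbb{G}_m \quad\mbox{and}\quad \bT=\bZ/\Det(N), \]
and write $q:\bZ\to\bT$ for the quotient map. The map $\Det:\Qb[N]^\times\to\bZ(\Qb)$ is $\Omega_k$-equivariant.

Let $K/k$ be a finite extension. By an {\em $H$-Galois extension of $K$} we mean a commutative $(K\otimes_kH)$-Galois algebra, which need not be a field. By descent, these are classified by $H^1(K,N)$. The extension attached to a cocycle $\psi$ is
\[ L=\{x\in\Qb[N] \mid \omega(x)=x\psi(\omega)\mbox{ for all }\omega\in\Omega_K\}. \]
Here the ring structure of $L$ is given by multiplying coefficients, and $H$ acts by left multiplication in the group algebra. In other words, we identify elements of $L$ with their resolvends. All products written below are taken in the group algebra. The maximal order $\OO_L$ consists of the elements with integral coefficients, and $L$ is a field if and only if the action $\eta\mapsto\omega(\eta)\psi(\omega)^{-1}$ of $\Omega_K$ on $N$ is transitive. By Hilbert's theorem 90, $L$ is free of rank one over $K\otimes H$. Its generators are the elements $b\in L$ that are units of $\Qb[N]$, and for these we have $q\Det(b)\in\bT(K)$. The trivial extension of $k$ is $H$ itself, with maximal order $\Lambda$.

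For each prime $v$ of $K$ we choose an embedding $\Qb\to\overline{K}_v$. The completions $L_v$ and $\OO_{L,v}$ then have the same descriptions, with $\Omega_v=\Omega_{K_v}$ in place of $\Omega_K$. We write $I_v$ for the inertia group, and $\OO_v$ and $\Our$ for the valuation rings of $K_v$ and of its maximal unramified extension $K_v^{\mathrm{ur}}$. We say that $L$ is {\em split} at $v$ if $L_v$ is the trivial $H$-Galois extension of $K_v$.

Suppose that $L$ is tame at $v$, and that the prime of $k$ below $v$ is unramified in $H$. Let $\pi$ be a uniformizer of $K_v$, and let $e$ be the largest divisor of $n$ prime to $v$. There is a homomorphism $\tau_v:\mu_e\to N$, the {\em type} of $L$ at $v$, such that
\[ \psi(\omega)=\tau_v\left(\omega(\pi^{1/e})/\pi^{1/e}\right)\mbox{ for }\omega\in I_v. \]
We often identify $\tau_v$ with the element $\tau_v(\zeta_e)$. For $\tau\in N$ and a character $\chi$, let $A(\chi,\tau)$ be the multiset of numbers $\alpha\in[0,1)$ such that the $e^{2\pi i\alpha}$ are the eigenvalues of $\tau$ in $\chi$, and let $\langle\chi,\tau\rangle$ be their sum. Let $\epsilon_i$ be the idempotent of the character $\zeta\mapsto\zeta^i$ of $\mu_e$, and put
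\[ \varpi_v=\sum_{i=0}^{e-1}\pi^{i/e}\tau_v(\epsilon_i). \]
The $\chi$-component of $\Det(\varpi_v)$ is $\pi^{\langle\chi,\tau_v\rangle}$. For group algebras the following decomposition is due to McCulloh (see \cite{McCulloh87, AgboolaMcCulloh18}).

\begin{proposition} \label{prop_local_generators}
In this situation $\OO_{L,v}$ is free over $\OO_v\otimes\Lambda$. Its free generators are the elements of $L_v$ of the form $u\varpi_v$ with $u\in\Our[N]^\times$.
\end{proposition}
\begin{proof}
By unramified descent, extending scalars to $\Our$ replaces $\Omega_v$ by $I_v$ in the description of $\OO_{L,v}$, and it turns $\Lambda$ into $\Our[N]$. We have $\omega(\varpi_v)=\varpi_v\psi(\omega)$ for $\omega\in I_v$. So $\Our\otimes\OO_{L,v}$ consists of the integral elements of the form $h\varpi_v$ with $h\in K_v^{\mathrm{ur}}[N]$. The idempotents $\tau_v(\epsilon_i)$ are integral, so $h\varpi_v$ is integral if and only if each $\pi^{i/e}h\tau_v(\epsilon_i)$ is. Since $0\leq i/e<1$, this happens if and only if $h$ is integral. Thus $\Our\otimes\OO_{L,v}=\Our[N]\varpi_v$. Freeness descends by the Noether-Deuring theorem, and the description of the generators follows by faithful flatness.
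\end{proof}

Now let $L'$ be a second $H$-Galois extension of $K$, with cocycle $\psi'$. Let $\Lambda'$ be the $\OO_K$-order defined like $\Lambda$, but using the action $\eta\mapsto\psi'(\omega)\omega(\eta)\psi'(\omega)^{-1}$ of $\Omega_K$ on $N$. It acts on $\OO_{L'}$ by right multiplication, and this commutes with the action of $\Lambda$.

\begin{proposition} \label{prop_same_inertia}
Suppose that $L_v\cong L'_v$ as $H$-Galois extensions, or that $L_v$ and $L'_v$ are tame and become isomorphic over $K_v^{\mathrm{ur}}$. Then $L_v=L'_vx_v$ for a unit $x_v$ of the group ring of $N$ over the valuation ring of a tame extension of $K_v$.
\end{proposition}
\begin{proof}
In the first case the cocycles are cohomologous, and we may take $x_v\in N$. In the second, let $B$ be the set of integral $x\in\overline{K}_v[N]$ such that $\omega(x)=\psi'(\omega)^{-1}x\psi(\omega)$ for all $\omega\in\Omega_v$. This is a left $\Lambda'_v$-lattice. By hypothesis some $\eta\in N$ satisfies the same equation for $\omega\in I_v$, so $\Our\otimes B$ is free over $\Our\otimes\Lambda'_v$ on $\eta$. By the Noether-Deuring theorem $B$ is free, and a generator $x_v$ lies in $(\Our\otimes\Lambda'_v)^\times\eta$. The wild inertia group acts trivially on $N$, and both cocycles are trivial on it, so it fixes the coefficients of $x_v$.
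\end{proof}

We call $L$ and $L'$ {\em matched} if at each prime $v$ of $K$ either proposition \ref{prop_local_generators} applies to both of them, or proposition \ref{prop_same_inertia} applies. In particular, two tame extensions are matched if they become isomorphic over $K_v^{\mathrm{ur}}$ for each $v$ above a prime that ramifies in $H$. If $H=k[N]$ then any two tame extensions are matched.

Let $L$ and $L'$ be matched, with generators $b$ and $b'$ over $K\otimes H$. At primes of the first kind, let $a_v$ and $a'_v$ be free generators of $\OO_{L,v}$ and $\OO_{L',v}$, equal to $b$ and $b'$ for almost all $v$. At the finitely many others, put $a'_v=b'$ and $a_v=b'x_v$. In either case $ha'_v\mapsto ha_v$ is an isomorphism from $\OO_{L',v}$ to $\OO_{L,v}$. So for each prime $\p$ of $k$ we obtain an isomorphism of $\Lambda_\p$-modules $f_\p:\OO_{L',\p}\to\OO_{L,\p}$. Let $f:L'\to L$ be the map $hb'\mapsto hb$. We define an id\`ele $\delta=\delta(L,L')\in\J(Z)$ by
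\begin{equation} \label{eqn_delta}
\delta_\p=\Nrd(f^{-1}f_\p)=\prod_{v\mid\p}\Nm_{K_v/k_\p}\left(\frac{\Det(a_v)\Det(b')}{\Det(a'_v)\Det(b)}\right).
\end{equation}
It has a class in the finite group
\[ \Cl(\Lambda)=\frac{\J(Z)}{\Det(H^\times)\Det\U(\Lambda)},\quad\mbox{where }\U(\Lambda)=\prod_\p\Lambda_\p^\times. \]
Call a real place of $Z$ {\em quaternionic} if the algebra $H$ is not split there. By the Hasse-Schilling-Maass theorem, $\Det(H^\times)$ consists of the elements of $Z^\times$ that are positive at all quaternionic places. We write $M^j$ for the direct sum of $j$ copies of a module $M$. Two modules are {\em stably isomorphic} if they become isomorphic after adding a free module of finite rank.

\begin{proposition} \label{prop_genus}
Let $L$ and $L'$ be matched, and let $j\geq1$.
\begin{enumerate}
\item If $\delta^j$ has trivial class in $\Cl(\Lambda)$ then $\OO_L^j\oplus\Lambda\cong\OO_{L'}^j\oplus\Lambda$.
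\item If there are no quaternionic places and $\delta\in Z^\times\prod_\p\Nrd\Aut_{\Lambda_\p}(\OO_{L',\p})$ then $\OO_L\cong\OO_{L'}$.
\item If $\OO_L^j$ and $\OO_{L'}^j$ are stably isomorphic then $\delta^j\in Z^\times u$, where $u$ is a unit id\`ele such that $u_\p\in\Det(\Lambda_\p^\times)$ whenever $\OO_{L',\p}$ is free over $\Lambda_\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M$ be a faithful $\Lambda$-lattice whose endomorphism algebra satisfies the Eichler condition. Jacobinski's theorem \cite{Jacobinski68} says that the lattices locally isomorphic to $M$ are classified, through the id\`ele $(\Nrd(f^{-1}f_\p))_\p$, by the group $\J(Z)/\Det(H^\times)\prod_\p\Nrd\Aut(M_\p)$. Taking $M=\OO_{L'}^j\oplus\Lambda$ gives (1), and taking $M=\OO_{L'}$ gives (2). For (3), let $f_0:\OO_{L'}^j\oplus\Lambda^i\to\OO_L^j\oplus\Lambda^i$ be an isomorphism, and extend $f$ and $f_\p$ to these sums. Then $\delta_\p^j=\Nrd(f^{-1}f_0)\Nrd(f_0^{-1}f_\p)$. The first factor lies in $Z^\times$. The second is the reduced norm of an automorphism of $\OO_{L',\p}^j\oplus\Lambda_\p^i$, and $\Nrd\mathrm{GL}_m(\Lambda_\p)=\Det(\Lambda_\p^\times)$ because $\Lambda_\p$ is semilocal.
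\end{proof}

\section{Hopf-Galois module structure in the class-preserving case} \label{section_Taylor}

In this section $k=\Q$, and $H$ is tame and class-preserving. The action of $\Omega_\Q$ on the centre of $\Qb[N]$ is then the action on coefficients alone. So $Z$, $\bZ$ and $\bT$ are the same for $H$ as for $\Q[N]$, and $\Omega_\Q$ acts trivially on $\Det(N)$. The order $\Lambda$ need not be locally isomorphic to $\Z[N]$, and we show first that it nevertheless has enough determinants.

\begin{proposition} \label{prop_twisted_det}
For every prime number $\ell$ we have $D_\ell\cap\bZ(\Q_\ell)\subseteq\Det(\Lambda_\ell^\times)$.
\end{proposition}
\begin{proof}
By theorem \ref{thm_classical} the left hand side is $\Det(\Z_\ell[N]^\times)$. Let $F/\Q_\ell$ be a finite unramified extension. The norm $\bZ(F)\to\bZ(\Q_\ell)$ maps $\Det((\OO_F\otimes\Lambda)^\times)$ into $\Det(\Lambda_\ell^\times)$, since $\OO_F\otimes\Lambda$ is free over $\Lambda_\ell$. It maps $\Det(\OO_F[N]^\times)$ onto $\Det(\Z_\ell[N]^\times)$, since any $u\in\Z_\ell[N]^\times$ is a unit of the commutative order $\Z_\ell[u]$, and so is the norm of a unit of its \'etale extension $\OO_F\otimes\Z_\ell[u]$. It therefore suffices to find one $F$ such that
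\[ \Det(\OO_F[N]^\times)\subseteq\Det((\OO_F\otimes\Lambda)^\times). \]

For large $F$ the extension $F'=EF$ is totally ramified over $F$, with cyclic group $I$ of order prime to $\ell$. We have $\OO_F\otimes\Lambda=\OO_{F'}[N]^I$. Let $\mathfrak{J}$ be the radical of $\OO_{F'}[N]$ and let $\kappa$ be the residue field of $F$. Enlarging $F$, we may assume that $|\kappa|>3$ and that
\[ \OO_{F'}[N]/\mathfrak{J}\cong\prod_iM_{n_i}(\kappa). \]
The group $I$ fixes every Brauer character of $N$, so it preserves each factor. A generator of $I$ acts on the factor as conjugation by a matrix whose $|I|$th power is scalar. After enlarging $F$ again, we may take this matrix to be diagonal.

Let $u\in\OO_F[N]^\times$. In each factor choose a diagonal matrix with the same determinant as the image of $u$. These matrices are fixed by $I$, so by averaging over $I$ we can lift them to a unit $w$ of $\OO_{F'}[N]^I$. The image of $uw^{-1}$ lies in $\prod_i\mathrm{SL}_{n_i}(\kappa)$, and is therefore a product of commutators. Hence the set
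\[ \{x\in1+\mathfrak{J}\mid\Det(x)=\Det(uw^{-1})\} \]
is nonempty. It is stable under $I$, since $\Det(uw^{-1})\in\bZ(F)$, and it is a coset of a closed $I$-stable subgroup of the pro-$\ell$ group $1+\mathfrak{J}$. As $\ell\nmid|I|$, the Schur-Zassenhaus theorem shows that it contains a fixed point $x$ of $I$. Then $xw\in(\OO_F\otimes\Lambda)^\times$ and $\Det(xw)=\Det(u)$.
\end{proof}

\begin{lemma} \label{lem_norm}
Let $F/\Q_p$ be a finite extension, and let $u$ be a unit of the group ring of $N$ over the valuation ring of a tame extension of $F$. If $q\Det(u)\in\bT(F)$ then $\Nm_{F/\Q_p}(q\Det(u))\in q(D_p)$.
\end{lemma}
\begin{proof}
Let $F_0$ be the maximal tame subextension of $F/\Q_p$. The maximal tame extension of $F$ is the compositum of $F$ with that of $\Q_p$. So there is a finite tame extension $F_1/F_0$ with $u\in\OO_{FF_1}[N]^\times$. Coset representatives for $\Omega_{F_1}/\Omega_{FF_1}$ also represent $\Omega_{F_0}/\Omega_F$. The product of the corresponding conjugates of $\Det(u)$ is the reduced norm of multiplication by $u$ on the free $\OO_{F_1}[N]$-module $\OO_{FF_1}[N]$, so it lies in $D_p$. Since $D_p$ is stable under $\Omega_{\Q_p}$, the further norm from $F_0$ to $\Q_p$ stays in $q(D_p)$.
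\end{proof}

Now let $L$ and $L'$ be matched $H$-Galois extensions of a number field $K$.

\begin{proposition} \label{prop_Gauss_sums}
For each prime $v$ of $K$, lying above $p$ say, there is an element $g_v\in\bT(\Q)$ such that $g_v\in q(D_\ell)$ for all $\ell\neq p$ and
\[ \Nm_{K_v/\Q_p}\left(\frac{q\Det(a_v)}{q\Det(a'_v)}\right)\in g_v\,q(D_p). \]
Each $g_v$ is either $1$ or the image of a quotient of two adjusted Galois Gauss sums, and $g_v=1$ for almost all $v$.
\end{proposition}
\begin{proof}
By lemma \ref{lem_norm} we may take $g_v=1$ if $a_v=a'_vx_v$, or if both types at $v$ are trivial. Otherwise we are in the situation of proposition \ref{prop_local_generators}. The tame quotient of $\Omega_v$ has generators $\phi$ and $\gamma$, with $\gamma$ generating inertia, subject to the single relation $\phi\gamma\phi^{-1}=\gamma^{\Nm v}$. Since $I_v$ acts trivially on $N$, the cocycle identity gives
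\[ \psi(\gamma)^{\Nm v}=\psi(\phi)\,\phi(\psi(\gamma))\,\psi(\phi)^{-1}. \]
As $H$ is class-preserving, it follows that $\psi(\gamma)^{\Nm v}=\eta\psi(\gamma)\eta^{-1}$ for some $\eta\in N$. So $\gamma\mapsto\psi(\gamma)$, $\phi\mapsto\eta$ defines a tame {\em homomorphism} $\Omega_v\to N$ with the same type as $\psi$. Let $a$ be the resolvend of a normal integral basis generator for this homomorphism. Applying proposition \ref{prop_local_generators} to $H$ and to $\Q[N]$, we find that $a_v=ua$ with $u\in\Our[N]^\times$. Both $q\Det(a_v)$ and $q\Det(a)$ lie in $\bT(K_v)$, so by lemma \ref{lem_norm} their norms agree modulo $q(D_p)$. Let $g$ be the Gauss sum attached to $a$ by theorem \ref{thm_classical}, and construct $g'$ from $L'$ in the same way. Then $g_v=q(g/g')$ has the required properties.
\end{proof}

\begin{theorem} \label{thm_Taylor}
Let $H$ be a tame class-preserving Hopf algebra over $\Q$, and let $L$ and $L'$ be matched $H$-Galois extensions of a number field $K$. Let $z\in\bZ(\Qb)$ be any element with
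\[ q(z)=\Nm_{K/\Q}\left(\frac{q\Det(b')}{q\Det(b)}\right)\prod_vg_v. \]
Then $z\in Z^\times$ and $\delta(L,L')\in z\Det\U(\Lambda)$. Hence the class of $\delta(L,L')$ is determined by the signs of $z$ at the quaternionic places, and:
\begin{enumerate}
\item $\OO_L^2\oplus\Lambda\cong\OO_{L'}^2\oplus\Lambda$;
\item if there are no quaternionic places (for example, if $n$ is odd) then $\OO_L\oplus\Lambda\cong\OO_{L'}\oplus\Lambda$;
\item if, in addition, $K=\Q$ and $L'$ is tame, then $\OO_L\cong\OO_{L'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqn_delta} and proposition \ref{prop_Gauss_sums}, we have $q(\delta_\ell/z)\in q(D_\ell)$ for every $\ell$. Since $\ker q\subseteq D_\ell$, we can write $\delta_\ell/z=\Det(u_\ell)$ with $u_\ell\in\OO_\ell^{\mathrm{t}}[N]^\times$.

As $q(z)\in\bT(\Q)$, the map $\xi(\omega)=\omega(z)/z$ is a homomorphism $\Omega_\Q\to\Det(N)$. For $\omega$ in the inertia group at $\ell$ we have $\xi(\omega)=\Det(u_\ell\,\omega(u_\ell)^{-1})$, where we may let $\omega$ act on coefficients only. This is trivial on wild inertia, so the components of $\xi(\omega)$ are roots of unity of order prime to $\ell$. They are congruent to $1$ modulo the maximal ideal, because $\omega(u_\ell)\equiv u_\ell$, and so they are equal to $1$. Thus $\xi$ is unramified at every prime, and by Minkowski's theorem it is trivial. Hence $z\in Z^\times$. Now $\delta_\ell/z\in D_\ell\cap\bZ(\Q_\ell)$, which is contained in $\Det(\Lambda_\ell^\times)$ by proposition \ref{prop_twisted_det}.

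Statements (1) and (2) follow from proposition \ref{prop_genus}(1). If $n$ is odd then the only real place of $Z$ belongs to the trivial character, and it is not quaternionic. In the situation of (3), the action defining $\Lambda'$ is tame and class-preserving. Proposition \ref{prop_twisted_det}, applied to this action, gives
\[ \delta_\ell/z\in\Det\left((\Lambda'_\ell)^\times\right)\subseteq\Nrd\Aut_{\Lambda_\ell}(\OO_{L',\ell}), \]
and we conclude by proposition \ref{prop_genus}(2).
\end{proof}

For example, let $L/\Q$ be a tame $H$-Galois extension which has at least one unramified prime above each prime that ramifies in $H$. At such primes inertia has a fixed point in the action on $N$ attached to $L$, so $\psi$ is a coboundary on inertia. Thus $L$ is matched with the trivial extension. It follows that $\OO_L$ is locally free over $\Lambda$, which is therefore its associated order, and that its class has order at most $2$. If there are no quaternionic places then $\OO_L$ is free. All of this applies to every tame $H$ with $N=S_m$ and $m\neq6$: the action then comes from a homomorphism $\Omega_\Q\to N$, so it is class-preserving, and $H\cong\Q[S_m]$ as algebras by Hilbert's theorem 90.

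\section{Classes of large order in the remaining cases} \label{section_converse}

Now let $H$ be tame, and suppose that $k\neq\Q$ or that $H$ is not class-preserving. We shall find classes of large order for $H[C]$, which is the Hopf algebra attached to $N\times C$ with trivial action on $C$; its order is $\Lambda[C]$. They come from the failure of a tensor product of rings of integers to be maximal at a prime where both factors ramify. In the classical case this failure is measured by the ideal of a Jacobi sum (compare \cite{CaputoVinatier14}), and it contributes nothing to the class.

Let $Y$ be the set of $\Q$-algebra homomorphisms $Z\to\Qb$, on which $\Omega_\Q$ acts. The $k$-linear ones correspond to the irreducible characters of $N$. For the other $y\in Y$ we define $A(y,\tau)$ to be empty. For $\sigma\in\Omega_\Q$ define $c=c(\sigma)$ by $\sigma(\zeta)=\zeta^c$ for all roots of unity $\zeta$. We fix $\sigma\in\Omega_\Q$, $\tau\in N$ and an irreducible character $\chi$ such that
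\begin{equation} \label{eqn_mismatch}
A(\sigma\chi,\tau)\neq A(\chi,\tau^c),
\end{equation}
as follows. If $k\neq\Q$, take $\sigma\notin\Omega_k$, $\tau=1$ and $\chi=1$; the two sides are then $\emptyset$ and $\{0\}$. If $k=\Q$ then $A(\sigma\chi,\tau)=A(\chi,\sigma^{-1}(\tau)^c)$. We take $\sigma$ and $\tau$ such that $\sigma^{-1}(\tau)$ is not conjugate to $\tau$, and a character $\chi$ that separates their $c$th powers.

\begin{lemma} \label{lem_existence}
There are a finite extension $K/k$ and a finite set $S_0$ of primes of $K$ with the following property. Let $\q\notin S_0$ be a prime of $K$ that splits completely in $KE(\zeta_n)$, let $\Sigma$ be a finite set of primes not containing $\q$, and let $K'/K$ be a finite extension. Then there are $H$-Galois field extensions $M$ and $M'$ of $K$, each linearly disjoint from $K'$ and split at the primes in $\Sigma$, such that $M$ has type $\tau$ at $\q$ and $M'$ is split at $\q$. If $N$ is soluble then we may take $K=k$.
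\end{lemma}
\begin{proof}
By the Riemann existence theorem there is a connected Galois cover of $\mathbb{P}^1_{\Qb}$ with group $N$ which is unbranched over $1$ and has canonical inertia generator $\tau$ over $0$. Choose $K\supseteq E(\zeta_n)$ such that the cover, the action of $N$ and the points over $1$ are defined over $K$. Since $K\otimes H=K[N]$, the unbranched fibres over points $x\in K$ are $H$-Galois extensions. If $x$ is close to $1$ at a prime then the fibre is split there. For $\q$ outside a finite set, the fibre has type $\tau$ at $\q$ when $v_\q(x)=1$ (see \cite{Beckmann91}). Indeed, over $\Qb((X))$ the cover is induced from $\Qb((X^{1/n}))$ along $\zeta_n\mapsto\tau$, and by Eisenstein's theorem the series involved are integral at almost all primes. Hilbert's irreducibility theorem over $K'$ is compatible with these finitely many local conditions on $x\in K$, and this gives $M$ and $M'$.

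If $N$ is soluble, a theorem of Demeio \cite[Corollary 1.3]{Demeio26} gives a finite set $S_0$ of places of $k$ such that any finitely many classes in the sets $H^1(k_v,N)$, trivial for $v\in S_0$, come from a global class. (For abelian $N$ this follows from Poitou-Tate duality.) In addition to the conditions at $\Sigma$ and $\q$, we prescribe unramified classes at further primes that split completely in $K'E$, with Frobenius elements running through $N$. Then $\psi(\Omega_{K'E})$ is a subgroup meeting every conjugacy class, so it is $N$. Hence the extension remains a field over $K'$.
\end{proof}

The preprint \cite{Demeio26} is needed only for the last sentence of this lemma and of theorem \ref{thm_main}.

Fix such a field $K$. Let $K_0$ be the Galois closure of $KE(\zeta_n)$ over $\Q$, which contains $y(Z)$ for all $y\in Y$. Let $f_0$ be the order of $\sigma$ on $K_0$. Choose a prime number $t>\max(2,n,f_0)$ that is unramified in $K_0$, and put $K_1=K_0(\zeta_{t^2})$. We replace $\sigma$ by the element of $\Gal(K_1/\Q)$ which agrees with it on $K_0$ and has $c\equiv1+t\pmod{t^2}$. Its order is $f=f_0t$.

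Let $N_1=N\times C_{t^2}$, and let $\tau_1\in N_1$ be the product of $\tau$ and a generator of $C_{t^2}$. We give the subscript $1$ to the objects attached to $N_1$. Using the chosen generator we identify $Y_1$ with $Y\times\Z/t^2\Z$, so that $\sigma(y,m)=(\sigma y,cm)$ and
\[ A((y,m),\tau_1)=\left\{\{\alpha+m/t^2\}\mid\alpha\in A(y,\tau)\right\}, \]
where $\{x\}$ denotes the fractional part of $x$. For $y\in Y_1$ put
\[ s(y)=\sum_{\alpha\in A(y,\tau_1)}\alpha\quad\mbox{and}\quad s'(y)=\sum_{\alpha\in A(y,\tau_1)}\{c\alpha\}. \]

\begin{lemma} \label{lem_nonvanishing}
There are $y_1\in Y_1$ and an $f$th root of unity $\lambda\neq1$ such that
\[ \Xi=\sum_{i=0}^{f-1}\lambda^i\left(s'(\sigma^{-i}y_1)-\lambda s(\sigma^{-i}y_1)\right)\neq0. \]
\end{lemma}
\begin{proof}
Let $\Delta(y)=s'(y)-s(\sigma y)$. Shifting the index in the terms involving $s$ gives $\Xi=\sum_i\lambda^i\Delta(\sigma^{-i}y_1)$. By Fourier inversion it suffices to show that $\Delta$ is not invariant under $\sigma$. We have $\Delta(\chi,m)=\Phi(cm/t^2)$, where
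\[ \Phi(x)=\sum_{\alpha\in A(\chi,\tau^c)}\{\alpha+x\}-\sum_{\alpha\in A(\sigma\chi,\tau)}\{\alpha+x\}. \]
The element $\sigma^{f_0}$ fixes $\chi$ and permutes the residues $m\equiv1\pmod t$ in a single cycle. So if $\Delta$ were invariant then $\Phi$ would be constant on the points $1/t^2+i/t$ with $i\in\Z$. If $k\neq\Q$ this is false, since $\Phi(x)=\{x\}$. If $k=\Q$ then the two multisets have the same size, so $\Phi$ is constant on each interval $[i/n,(i+1)/n)$. Each of these intervals contains one of our points, since $t>n$. But by \eqref{eqn_mismatch} the function $\Phi$ has a nonzero jump, so it is not constant.
\end{proof}

Let $r\equiv1\pmod f$ be a prime number and let $\fR$ be a prime of $\Q(\zeta_f)$ above it. We take $r$ large enough that it is unramified in $K_1$, that it does not divide $nt\,|\Cl(\Lambda_1)|$, and that $(\lambda-1)\Xi$ is a unit at $\fR$.

\begin{lemma} \label{lem_primes}
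There is a prime number $\ell\nmid2ntr$, unramified in $K_1$, with $\ell\equiv\lambda\pmod{\fR}$, and a prime $\fL$ of $K_1$ above $\ell$ with Frobenius element $\sigma$, such that every unit of $K_1$ is an $r$th power modulo $\fL$.
\end{lemma}
\begin{proof}
Choose an integer $\lambda_0\equiv\lambda\pmod{\fR}$. Since $K_1\cap\Q(\zeta_r)=\Q$, we can extend $\sigma$ to an automorphism of $K_1(\zeta_r)$ of order $f$ by $\zeta_r\mapsto\zeta_r^{\lambda_0}$. Let $K^\sharp$ be obtained from $K_1(\zeta_r)$ by adjoining the $r$th roots of all units of $K_1$. It is Galois over $\Q$, and its degree over $K_1(\zeta_r)$ is a power of $r$. As $r\nmid f$, our automorphism lifts to an element of order $f$ in $\Gal(K^\sharp/\Q)$. By the Chebotarev density theorem this is the Frobenius element of infinitely many primes of $K^\sharp$. The prime $\fL$ of $K_1$ below any one of them has residue degree $f$, and so splits completely in $K^\sharp$.
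\end{proof}

Put $N_2=N_1\times C_\ell=N\times C$, where $C$ is cyclic of odd order $t^2\ell$, and give the subscript $2$ to the objects attached to $N_2$. Fix a generator of $C_\ell$, so that $Y_2=Y_1\times\Z/\ell\Z$. Let $K_2=K_1(\zeta_\ell)$. The prime $\fL$ is totally ramified in $K_2$; let $\fL_2$ be the prime above it, and let $\kappa$ be their common residue field. Note that $r$ divides $|\kappa^\times|=\ell^f-1$. For a unit id\`ele $u$ of $Z_2$ and $y\in Y_2$, let $\bar u(y)\in\kappa^\times$ be the residue of the $\fL_2$-component of $y(u)$. We define
\[ \varepsilon(u)=\prod_{d=1}^{\ell-1}\frac{\bar u(y_1,d)}{\bar u(y_1,0)}\in\kappa^\times/\kappa^{\times r}. \]

\begin{lemma} \label{lem_invariant}
We have $\varepsilon(u)=1$ if $u\in\OO_{Z_2}^\times$, and also if $u_\p\in\Det(\Lambda_{2,\p}^\times)$ for all $\p\mid\ell$.
\end{lemma}
\begin{proof}
In the first case $(y_1,0)(u)$ is a unit of $K_1$, and the product of the $(y_1,d)(u)$ for $d\neq0$ is the norm to $K_1$ of a unit of $K_2$. Both are $r$th powers modulo $\fL$. In the second case the $\fL_2$-component of $(y_1,d)(u)$ has the form $\det(\sum_iB_i\zeta_\ell^{di})$, for integral matrices $B_i$ independent of $d$. Since $\zeta_\ell\equiv1\pmod{\fL_2}$, its residue is independent of $d$.
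\end{proof}

\begin{proposition} \label{prop_large_order}
There are tame $H[C]$-Galois field extensions $L$ and $L'$ of $K$, split at all primes in any given finite set, such that $\OO_L^j$ and $\OO_{L'}^j$ are not stably isomorphic over $\Lambda[C]$ unless $r\mid j$.
\end{proposition}
\begin{proof}
Let $\Sigma_0$ consist of the given primes of $K$, those dividing $nt\ell$, and those above primes that ramify in $H$. Every ray class of $K_2$ contains infinitely many primes of absolute degree one. So there is a principal prime ideal $\fQ=x\OO_{K_2}$, above a prime number that splits completely in $K_2$, such that the residue $\bar x$ of $x$ at $\fL_2$ generates $\kappa^\times$ and $x\equiv1$ modulo every other prime above $\ell$. We may assume that $\q=\fQ\cap K$ is not in $S_0\cup\Sigma_0$, and that the embedding chosen at $\q$ induces $\fQ$.

By the Grunwald-Wang theorem there is a cyclic extension $P/K$ of degree $\ell$, split at $\Sigma_0$, whose type at $\q$ is the chosen generator of $C_\ell$. Let $\Sigma$ consist of $\Sigma_0$ and the primes other than $\q$ that ramify in $P$. Similarly, there are two cyclic extensions of $K$ of degree $t^2$, split at $\Sigma$, of which the first has the chosen generator as its type at $\q$ and the second is split at $\q$. Apply lemma \ref{lem_existence} with $K'$ the compositum of these three cyclic fields. Tensoring $M$ and $M'$ with the two extensions of degree $t^2$, we obtain $H_1$-Galois extensions $M_1$ and $M_1'$. They are split at $\Sigma$ and have types $\tau_1$ and $1$ at $\q$. Then
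\[ L=M_1\otimes_KP\quad\mbox{and}\quad L'=M_1'\otimes_KP \]
are $H_2$-Galois field extensions. They are tame, because $H$ is tame and they are split at $\Sigma_0$. Both pairs are matched: we use proposition \ref{prop_same_inertia} at $\Sigma$, and proposition \ref{prop_local_generators} elsewhere.

We compare their id\`eles. As global generators of $L$ and $L'$ we take products of generators of the factors. At $v\in\Sigma$ we use the same $x_v$ for both pairs. At $v\notin\Sigma$, a product of local generators of the factors is a local generator whenever one factor has trivial type, by proposition \ref{prop_local_generators}. This leaves only the generator of $\OO_{L,\q}$. So \eqref{eqn_delta} gives
\[ \delta(L,L')=\delta(M_1,M_1')\,\delta_0, \]
where $\J(Z_1)$ is embedded naturally in $\J(Z_2)$, and $\delta_0$ is trivial away from $\q\cap k$. By proposition \ref{prop_local_generators}, the valuation of $(y,d)(\delta_0)$ at $\fQ$, for $y\in Y_1$ and $0\leq d<\ell$, is
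\[ \nu(y,d)=\sum_{\alpha\in A(y,\tau_1)}\left(\{\alpha+d/\ell\}-\alpha-d/\ell\right). \]
Define $w\in Z_2^\times$ by
\[ y(w)=\prod_{\gamma\in\Gal(K_2/\Q)}\gamma(x)^{\nu(\gamma^{-1}y)}\mbox{ for }y\in Y_2; \]
this is legitimate because the right hand side is equivariant in $y$. The primes of $Z_2$ above $\fQ\cap\Z$ are the $y^{-1}(\fQ)$, and $v_\fQ(y(w))=\nu(y)$. Hence $u=w/\delta_0$ is a unit id\`ele, and it agrees with $w$ at the primes above $\ell$.

We now compute $\varepsilon(u)$. We have $\nu(y,0)=0$, so $(y_1,0)(w)=1$. Using the identity $\sum_{d=0}^{\ell-1}\{\alpha+d/\ell\}=\{\ell\alpha\}+(\ell-1)/2$ and the congruence $\ell\equiv c\pmod{nt^2}$, we find that
\[ \sum_{d=1}^{\ell-1}\nu(y,d)=s'(y)-\ell s(y). \]
If $\gamma$ does not fix $\fL_2$ then $\gamma(x)\equiv1\pmod{\fL_2}$. For each $i$ modulo $f$, there are $\ell-1$ elements $\gamma$ which fix $\fL_2$ and restrict to $\sigma^i$ on $K_1$, and for these the residue of $\gamma(x)$ is $\bar x^{\ell^i}$. Therefore $\varepsilon(u)$ is the class of $\bar x^{e}$, where
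\[ e=(\ell-1)\sum_{i=0}^{f-1}\ell^i\left(s'(\sigma^{-i}y_1)-\ell s(\sigma^{-i}y_1)\right)\equiv(\lambda-1)\Xi\not\equiv0\pmod{\fR}. \]
So $\varepsilon(u)$ has order $r$.

Finally, suppose that $\OO_L^j$ and $\OO_{L'}^j$ are stably isomorphic, and let $h=|\Cl(\Lambda_1)|$. We have $\delta(M_1,M_1')^h\in Z_2^\times\Det\U(\Lambda_2)$. By proposition \ref{prop_local_generators}, $\OO_{L',\p}$ is free for all $\p\mid\ell$. So proposition \ref{prop_genus}(3) shows that $u^{jh}=zu'$, where $z\in Z_2^\times$ and $u'$ is a unit id\`ele with $u'_\p\in\Det(\Lambda_{2,\p}^\times)$ for all $\p\mid\ell$. Then $z$ is a global unit, and lemma \ref{lem_invariant} gives $\varepsilon(u)^{jh}=1$. Since $r\nmid h$, we have $r\mid j$.
\end{proof}

We can now say exactly when Taylor's theorem holds.

\begin{theorem} \label{thm_main}
Let $k$ be a number field, $N$ a finite group, and $H$ a tame form of $k[N]$. The following are equivalent:
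\begin{enumerate}
\item $k=\Q$ and $H$ is class-preserving;
\item for every finite cyclic group $C$, every finite extension $K/k$, and all matched $H[C]$-Galois extensions $L$ and $L'$ of $K$, the $\Lambda[C]$-modules $\OO_L^2$ and $\OO_{L'}^2$ are stably isomorphic;
\item there is an integer $j\geq1$ such that, for all $C$ and $K$, the modules $\OO_L^j$ and $\OO_{L'}^j$ are stably isomorphic whenever $L$ and $L'$ are tame $H[C]$-Galois field extensions of $K$ which are split above the primes that ramify in $H$.
\end{enumerate}
If $N$ is soluble then it is enough to consider $K=k$ in (3).
\end{theorem}
\begin{proof}
If (1) holds then $H[C]$ is tame and class-preserving, so theorem \ref{thm_Taylor} gives (2). The extensions in (3) are matched, so (2) implies (3). If (1) fails then, given $j$, we choose $r>j$ and apply proposition \ref{prop_large_order} over the field $K$ of lemma \ref{lem_existence}.
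\end{proof}

In particular, the only tame commutative Hopf algebras with these properties are the group algebras over $\Q$. The groups $C$ cannot be left out of the statement, because $\Cl(\Lambda)$ is finite and may even be trivial, as it is for the pure cubic fields in section \ref{section_radical}.

\section{Realisable classes for commutative Hopf algebras} \label{section_McCulloh}

In this section $N\neq1$ is abelian, $K=k$ is any number field, and $H$ need not be tame. Then $Z=H$, $\Det$ is the identity, and $\Cl(\Lambda)=\J(H)/H^\times\U(\Lambda)$. By Hilbert's theorem 90, the map $L\mapsto q(b)$ identifies the isomorphism classes of $H$-Galois extensions with $\bT(k)/q(H^\times)$, and similarly over each $k_v$.

Fix a finite set $S$ of primes containing those that divide $n$ or ramify in $H$. The {\em $S$-family} of an $H$-Galois extension $L_0$ is the set of isomorphism classes of extensions $L$ with $L_v\cong L_{0,v}$ for all $v\in S$. Each such $L$ is tame outside $S$, and so is matched with $L_0$. We form $\delta(L,L_0)$ using elements $x_v\in N$ at $S$, and write $c(L)$ for its class; changing the choices alters $\delta(L,L_0)$ only by $H^\times\U(\Lambda)$. Since $f^{-1}(\OO_{L,v})=\delta_v\OO_{L_0,v}$, we have
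\[ \OO_L\cong\mathfrak{a}\OO_{L_0} \]
for any invertible $\Lambda$-ideal $\mathfrak{a}$ of class $c(L)$. Thus $c(L)$ determines the module $\OO_L$, whether or not it is locally free.

The cocharacter group of $\bZ$ is the group $X_*(\bZ)$ of functions $\widehat N\to\Z$. That of $\bT$ is the group $X_*(\bT)$ of functions $\widehat N\to\Q$ which are homomorphisms modulo $\Z$. Let $N(-1)=\Hom(\mu_n,N)$. The map $\tau\mapsto\langle\,\cdot\,,\tau\rangle$ from $N(-1)$ to $X_*(\bT)$ is $\Omega_k$-equivariant, and it induces a bijection
\begin{equation} \label{eqn_cocharacters}
N(-1)\longrightarrow X_*(\bT)/X_*(\bZ).
\end{equation}
Let $F$ be the \'etale $k$-algebra corresponding to the $\Omega_k$-set $N(-1)-\{1\}$, and let $\rho$ be the number of its simple factors. The map above defines a homomorphism of tori
\[ \Theta:\Res_{F/k}\mathbb{G}_m\to\bT, \]
which is McCulloh's transpose Stickelberger map when $H=k[N]$.

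For $v\notin S$ let $V_v$ be the kernel of the valuation map $\bT(k_v)\to X_*(\bT)$, and let $V=\prod_{v\notin S}V_v$, regarded as a subgroup of the id\`ele group $\J(\bT)$. The subgroup $q(\U(\Lambda))V$ is open, and tori have finite class numbers, so the group
\[ \mathcal{C}=\frac{\J(\bT)}{\bT(k)\,q(\U(\Lambda))\,V} \]
is finite. The maps $q$ and $\Theta$ induce homomorphisms $\bar q:\Cl(\Lambda)\to\mathcal{C}$ and $\theta:\J(F)/F^\times\to\mathcal{C}$. We define
\[ R(H)=\bar q^{\,-1}(\im\theta). \]
This subgroup of $\Cl(\Lambda)$ does not depend on $S$. Indeed, by \eqref{eqn_cocharacters} the map $\bZ\times\Res_{F/k}\mathbb{G}_m\to\bT$ is surjective on cocharacters, so its kernel is connected, and Lang's theorem gives $V\subseteq q(\U(\Lambda))\Theta(\J(F))$. Thus $R(H)$ consists of the classes of the id\`eles $\delta$ with
\[ q(\delta)\in\bT(k)\,q(\U(\Lambda))\,\Theta(\J(F)). \]

By a {\em ramification datum} we mean a family $D=(\tau_v)_{v\notin S}$ with $\tau_v\in N(-1)^{\Omega_v}$ and $\tau_v=1$ for almost all $v$. The types of an extension $L$ form such a datum $D(L)$. The nontrivial elements of $N(-1)^{\Omega_v}$ correspond to the primes of $F$ of degree one over $v$. We let $\pi_D\in\J(F)$ have a uniformizer at each prime corresponding to some $\tau_v\neq1$, and component $1$ elsewhere. We write $\theta(D)=\theta(\pi_D)$, and $\Nm D$ for the product of the $\Nm v$ with $\tau_v\neq1$.

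\begin{proposition} \label{prop_exact_count}
There is an integer $m_S\geq1$, depending only on $H$ and $S$, with the following property. Let $D_0=D(L_0)$, let $D$ be a ramification datum, and let $c\in\Cl(\Lambda)$. The number of $L$ in the $S$-family of $L_0$ with $D(L)=D$ and $c(L)=c$ is $m_S$ if $\bar q(c)=\theta(D)/\theta(D_0)$, and is $0$ otherwise.
\end{proposition}
\begin{proof}
Let $b_0$ generate $L_0$. We parametrize extensions by the class of $\beta=q(b/b_0)$ in $\bT(k)/q(H^\times)$. By proposition \ref{prop_local_generators}, for $v\notin S$ the elements $q(a_v)$ and $\Theta(\pi_{D(L)})_v$ have the same valuation. So for $L$ in the family, \eqref{eqn_delta} gives
\begin{equation} \label{eqn_decomposition}
\beta\,q(\delta(L,L_0))\in\Theta(\pi_{D(L)}/\pi_{D_0})V.
\end{equation}
Let $\delta_c$ be an id\`ele of class $c$, and put
\[ W=q(H^\times\U(\Lambda))V\quad\mbox{and}\quad B=\Theta(\pi_D/\pi_{D_0})\,q(\delta_c)^{-1}W. \]
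If $L$ is in the family, with $D(L)=D$ and $c(L)=c$, then $\beta\in B$ by \eqref{eqn_decomposition}.

Conversely, let $\beta\in\bT(k)\cap B$ and let $L$ be the corresponding extension. For $v\in S$ we have $\beta\in q(H_v^\times)$, so $L$ is in the family. For $v\notin S$ we compute the valuation of $\beta$ modulo $X_*(\bZ)$ in two ways, from $\beta\in B$ and from \eqref{eqn_decomposition}. Since \eqref{eqn_cocharacters} is bijective, this gives $D(L)=D$. It follows that $q(\delta(L,L_0)/\delta_c)\in W$. Now $q^{-1}(V)\subseteq\U(\Lambda)$, because $N^{\Omega_v}\subseteq\Lambda_v^\times$ for $v\in S$ and $\Lambda_v$ is the maximal order for $v\notin S$. Hence $c(L)=c$.

The extensions in question therefore correspond to $(\bT(k)\cap B)/q(H^\times)$. This set is nonempty if and only if $\bar q(c)=\theta(D)/\theta(D_0)$, and it is then a coset of $(\bT(k)\cap W)/q(H^\times)$. The latter group consists of classes in $H^1(k,N)$ that are unramified outside $S$, so it is finite. We take $m_S$ to be its order.
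\end{proof}

\begin{proposition} \label{prop_count_data}
There is a constant $A>0$ such that, for each $\gamma\in\im\theta$, the number of ramification data with $\theta(D)=\gamma$ and $\Nm D\leq X$ is asymptotic to $AX(\log X)^{\rho-1}$.
\end{proposition}
\begin{proof}
If $\xi$ is a character of $\im\theta$, then $\xi\theta$ is a finite order id\`ele class character of $F$, unramified outside $S$. We have
\[ \sum_D\xi\theta(D)\Nm D^{-s}=\prod_{v\notin S}\Bigl(1+\sum_{\q}\xi\theta(\q)\Nm v^{-s}\Bigr), \]
where $\q$ runs over the primes of $F$ of degree one over $v$. This is the product of $\rho$ Hecke $L$-functions, one for each factor of $F$, and an Euler product that converges absolutely for $\mathrm{Re}(s)>1/2$. It is therefore holomorphic for $\mathrm{Re}(s)\geq1$ except at $s=1$. There it has a pole of order exactly $\rho$ if $\xi=1$, and at most a pole of order $\rho-1$ otherwise. By orthogonality, $\sum_{\theta(D)=\gamma}\Nm D^{-s}$ has a pole of order $\rho$ whose leading coefficient does not depend on $\gamma$. The result follows from Delange's Tauberian theorem \cite{Delange54}.
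\end{proof}

We order $H$-Galois extensions by $\mathfrak{r}(L)$, the norm of the product of the primes of $k$ that ramify in $L$.

\begin{theorem} \label{thm_McCulloh}
Let $k$ be a number field, and let $H$ be any form of the group algebra of a nontrivial finite abelian group.
\begin{enumerate}
\item In every $S$-family, the set of classes $c(L)$ is the group $R(H)$. The fields in the family are equidistributed among these classes.
\item Among all $H$-Galois field extensions $L/k$, the proportion for which $\OO_L$ is free over its associated order in $H$ exists and is a positive rational number.
\end{enumerate}
\end{theorem}
\begin{proof}
By proposition \ref{prop_exact_count}, every $c(L)$ lies in $R(H)$. Within a family we have $\mathfrak{r}(L)=\mathfrak{r}_0\Nm D(L)$, where the integer $\mathfrak{r}_0$ is the contribution of $S$. By propositions \ref{prop_exact_count} and \ref{prop_count_data}, for each $c\in R(H)$ the number of $L$ in the family with $c(L)=c$ and $\mathfrak{r}(L)\leq X$ is asymptotic to
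\begin{equation} \label{eqn_asymptotic}
\mathfrak{r}_0^{-1}m_SAX(\log X)^{\rho-1}.
\end{equation}
If $L$ is not a field then $N_0=\psi(\Omega_E)$ is a proper $\Omega_k$-submodule of $N$, and all the types in $D(L)$ lie in $N_0(-1)$. There are fewer than $\rho$ orbits in $N_0(-1)-\{1\}$. By proposition \ref{prop_count_data} for $N_0$ (or trivially, if $N_0=1$) there are $o(X(\log X)^{\rho-1})$ such data, and each belongs to at most $m_S|\Cl(\Lambda)|$ members of the family. So \eqref{eqn_asymptotic} also counts the fields, which proves (1).

There are finitely many $S$-families, and the freeness of $\OO_L$ over its associated order depends only on the family and on $c(L)$. The constants $m_S$ and $A$ are the same for all families, so by \eqref{eqn_asymptotic} the proportion in (2) exists and is rational. It is positive, because $\OO_L\cong\Lambda$ when $L_0$ is the trivial extension and $c(L)=1$.
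\end{proof}

\section{Radical extensions of prime degree} \label{section_radical}

Let $p$ be an odd prime, $k=\Q$ and $N=\mu_p$. The $H$-Galois extensions correspond to the classes $a\in\Q^\times/\Q^{\times p}$. Each field $L=\Q(\sqrt[p]{a})$ arises from $p-1$ classes, all of which give its unique Hopf-Galois structure. We recall from \cite[Proposition 3.3, Theorem 5.1 and its proof]{TrumanRadical} that $L$ is tame if and only if $a$ can be chosen to be an integer congruent to $1$ modulo $p^2$, that $H\cong\Q^p$ through idempotents $e_0,\ldots,e_{p-1}$, and that $\Lambda=\Z+\sum_jp\Z e_j$. For such $a$, the module $\OO_L$ is locally free over $\Lambda$. It is represented by the id\`ele with component $1$ at $p$ and component $\sum_j\ell^{-\lfloor jv_\ell(a)/p\rfloor}e_j$ at each $\ell\neq p$.

Put $m=(p-1)/2$, and write $[x]$ for the least nonnegative residue of $x$ modulo $p$. Let $\mathcal{W}$ be the lattice of vectors $(x_j)\in\Z^{p-1}$ for which $x_j+x_{p-j}$ is independent of $j$. Let $\mathcal{A}$ be the quotient of $\mathcal{W}$ by the span of $\mathbf{1}=(1,\ldots,1)$ and the vectors $w_i=([ij])_j$ for $1\leq i\leq m$. Let $h_p^-$ be the relative class number of $\Q(\zeta_p)$.

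\begin{theorem} \label{thm_radical}
The group $\mathcal{A}$ has order $p^{m-1}h_p^-$. When the tame fields $\Q(\sqrt[p]{a})$ are ordered by absolute discriminant, the proportion whose ring of integers is free over its associated order is
\[ \frac{|\mathcal{A}/m\mathcal{A}|}{m^{m+1}}. \]
This is equal to $m^{-(m+1)}$ if and only if $h_p^-$ is prime to $m$.
\end{theorem}
\begin{proof}
The tame extensions form the $\{p\}$-family of the trivial extension. The absolute discriminant of a tame field is $p^{p-2}(\mathfrak{r}(L)/p)^{p-1}$, so the two orderings agree. By theorem \ref{thm_McCulloh} the proportion is $1/|R(H)|$.

Every id\`ele of $H$ is the product of a global element and a unit id\`ele. Reducing the latter modulo $p$ and dividing by its $e_0$-component gives $\Cl(\Lambda)\cong(\mathbb{F}_p^\times/\pm1)^{p-1}$. The class of $\OO_L$ corresponds to $(b_j)_j$, where $b_j=\prod_\ell\ell^{\lfloor jv_\ell(a)/p\rfloor}$. For $1\leq i\leq p-1$ let $a_i$ be the product of the primes $\ell$ with $v_\ell(a)\equiv i\pmod p$. Since $a\equiv1\pmod p$, we have
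\[ b_j\equiv b_j^p=|a|^j\prod_ia_i^{-[ij]}\equiv\pm\prod_ia_i^{-[ij]}\pmod p. \]
The residues of the $a_i$ in $\mathbb{F}_p^\times$ are arbitrary. Indeed, by Dirichlet's theorem we can choose distinct primes $a_i$ with given residues and $a_i^{p-1}\equiv1\pmod{p^2}$, and then multiply $\prod_ia_i^i$ by a $p$th power to make it congruent to $1$ modulo $p^2$. Hence $R(H)$ is isomorphic to the subgroup of $(\Z/m\Z)^{p-1}$ generated by the vectors $([ij])_j$ for $1\leq i\leq p-1$. The vectors for $i$ and $p-i$ have sum $p\mathbf{1}\equiv\mathbf{1}\pmod m$, so this subgroup is generated by $\mathbf{1},w_1,\ldots,w_m$. As $\mathcal{W}$ is a direct summand of $\Z^{p-1}$ of rank $m+1$, we obtain $|R(H)|=m^{m+1}/|\mathcal{A}/m\mathcal{A}|$.

It remains to find $|\mathcal{A}|$, which is a form of Maillet's determinant (see \cite{CarlitzOlson55}). We use the coordinates $(x_1+x_{p-1},x_1,\ldots,x_m)$ on $\mathcal{W}$ and subtract $(p/2)\mathbf{1}$ from each $w_i$. Factorizing the resulting determinant over the odd Dirichlet characters modulo $p$ gives
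\[ |\mathcal{A}|=2\left|\det\left([ij]-\frac p2\right)_{1\leq i,j\leq m}\right|=2\prod_{\chi\text{ odd}}\left|\frac{pB_{1,\chi}}{2}\right|=p^{m-1}h_p^-, \]
by the class number formula $h_p^-=2p\prod_{\chi\text{ odd}}(-B_{1,\chi}/2)$. The last assertion follows because $p$ is prime to $m$.
\end{proof}

For $p=3$, $5$ and $7$ the proportions are $1$, $1/8$ and $1/81$. By contrast, every tame cyclic extension of $\Q$ of degree $p$ has a normal integral basis.

\end{document}
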